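\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\ex}{{\bf E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\epsilon}

\title{A tight analysis of k-means++ on every instance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The k-means++ algorithm seeds a clustering by repeatedly sampling a point with probability proportional to its squared distance from the centers chosen so far. Its worst-case expected approximation ratio is known exactly, and it has bad instances even in the plane. These results do not say how it behaves on a given dataset. We show that its behavior is governed by the \emph{elbow curve} $j\mapsto\OPT_j$, the optimal cost as a function of the number of centers. We give an explicit formula $w\ge1$ in terms of this curve such that, on every dataset in every metric space,
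\begin{quote}
one plus the expected number of optimal clusters missed by k-means++ is $\Theta(w)$, and the probability of missing much fewer than $w$ is exponentially small in $w$.
\end{quote}
With $O(w)$ extra centers the algorithm is within a constant factor of $\OPT_k$. For large $w$ the curve also gives the approximation ratio with exactly $k$ centers, up to a constant factor, unless two different scales of the curve tie. We show that this exception cannot be removed. For datasets with a sharp elbow we determine, up to constants in the exponent, how many restarts a constant approximation needs. Every elbow curve occurs, up to a constant factor, on the real line.
\end{abstract}

\section{Introduction}

We study the k-means problem in the following general form.
\begin{quote}
{\bf (k-means problem)}: The input is a set $X$ of $n$ distinct points of a metric space $(\mathcal M,d)$, with positive weights $\mu(x)$ that play the role of multiplicities. For $Y\subseteq X$ and a set of centers $S\subseteq\mathcal M$, let $\Phi_S(Y)=\sum_{y\in Y}\mu(y)\,d(y,S)^2$. The task is to find $k$ centers that minimize $\Phi_S(X)$.
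\end{quote}
We assume that minima are attained. This holds for Euclidean space and for the discrete problem $\mathcal M=X$. Write $\OPT_j$ for the optimal cost with $j$ centers, so that $\OPT_j=0$ for $j\ge n$. The standard way to choose initial centers is due to Arthur and Vassilvitskii~\cite{AV}.
\begin{quote}
{\bf (k-means++ seeding)}: Draw the first center from $X$ with probability proportional to $\mu(x)$. Given the current centers $S$, draw the next one with probability proportional to $\mu(x)\,d(x,S)^2$.
\end{quote}
Write $\ALG_j$ for the cost of the first $j$ centers, with $\ALG_j=0$ for $j\ge n$.

The algorithm does very well on some datasets and almost surely fails on others. Mahajan, Nimbhorkar and Varadarajan~\cite{MNV} and Brunsch and R\"oglin~\cite{BR} asked whether low dimension guarantees good behavior. Bhattacharya, Jaiswal and Ailon~\cite{BJA} showed that it does not. This leaves the underlying question open: which property of a dataset decides how well k-means++ does on it? We show that the answer is the sequence $\OPT_1,\OPT_2,\dots$, the same elbow curve that is commonly plotted in order to choose $k$.

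\subsection{Related work}
The worst-case expected ratio is $\Theta(\log k)$~\cite{AV}. Its constant was improved by Makarychev, Reddy and Shan~\cite{MRS} and by Kaplan and Naori~\cite{KN}. Reddy~\cite{Red} found its exact Euclidean value, which is $2+2\sum_{j<k}1/j$ for $k\ge19$. Worst-case bounds with extra centers appear in~\cite{ADK,Wei,MRS,KN}. The instances of~\cite{BR,BJA} force a logarithmic ratio except with exponentially small probability. Both papers prove this by showing that many optimal clusters receive no center.

The known bounds that depend on the instance are upper bounds. Ostrovsky et al.~\cite{ORSS} analyze a closely related seeding rule when $\OPT_{k-1}/\OPT_k$ is large. Under separation or stability conditions, k-means++ gives a constant approximation with probability $\Omega(1/k)$~\cite{JG,AJP}. The work closest to ours is by Rozho\v{n}~\cite{Roz}. He bounds the expected number of missed clusters by $5\sum_{j<k}\OPT_k/\OPT_j$ in Euclidean space, and shows that this many extra centers, up to a constant factor, repair the solution with constant probability. He deduces a constant approximation, with constant probability, for most values of $k$. His sum is not tight. On $k+1$ equidistant points it is of order $\log k$, although at most one cluster can be missed. We know of no earlier matching lower bound that holds for every dataset.

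\subsection{Main results}
Fix $2\le k<n$ and any optimal $k$-clustering of $X$. Let $Z$ be the number of its clusters that contain none of the first $k$ centers. For real $m\ge1$ define
\begin{equation}\label{eq:w}
\tau(m)=\max_{m\le i<k}\frac{i\,\ln(ei/m)}{\OPT_{k-i}},
\qquad
w=\min_{m=1,2,\dots}\big(m+\tau(m)\,\OPT_{k+m}\big).
\end{equation}
The maximum is over integers $i$, and is $0$ if there are none. Thus $\tau$ is nonincreasing and $1\le w\le k$. Throughout, $c$ and $C$ are positive absolute constants whose values may change between statements.

\begin{theorem}[Main Theorem]\label{thm:main}
For every dataset, every $2\le k<n$ and every optimal $k$-clustering:
\begin{enumerate}
\item[(a)] $cw\le1+\ex[Z]\le Cw$, and $\pr[Z\le cw]\le Ce^{-cw}$.
\item[(b)] With probability at least $0.9$ we have $\ALG_{k+\lceil Cw\rceil}\le C\cdot\OPT_k$. With probability at least $1-Ce^{-cw}$ we have
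$\ALG_{k+\lfloor cw\rfloor}\ge\frac16\OPT_{k-\lceil cw\rceil}-\frac12\OPT_k$.
\end{enumerate}
\end{theorem}

In this sense k-means++ wastes $\Theta(w)$ centers. If the curve is changed by at most a constant factor at each index, then $w$ changes by at most a constant factor. Hence any constant-factor approximation algorithm, run for $j\le2k$, estimates $w$. Also, by Proposition~\ref{prop:line} below, every dataset has a counterpart on the line with the same $w$ up to a constant factor.

The next theorem gives the cost with exactly $k$ centers. It uses two small absolute constants $\kappa,\theta>0$. Put $m_0=\lceil\kappa w\rceil$. Call an index $i$ with $m_0\le i<k$ \emph{critical} if its term in the maximum defining $\tau(m_0)$ is at least $\theta\,\tau(m_0)$. Let
\[
B(i)=\OPT_k+w\cdot\frac{\OPT_{k-i}}{i}.
\]

\begin{theorem}\label{thm:cost}
If $w\ge C$, then with probability at least $0.9$,
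\[
c\min_{i\ \mathrm{critical}}B(i)\ \le\ \ALG_k\ \le\ C\max_{i\ \mathrm{critical}}B(i).
\]
\end{theorem}

The two sides agree up to a constant factor whenever the critical indices have comparable values of $\ln(ei/m_0)$. Some exception of this kind is necessary. Proposition~\ref{prop:tie} gives two datasets whose curves agree within a factor of $8$ and whose ratios are $O(1)$ and $\Omega(\log k)$.

Finally we consider restarts. For integers $u\ge0$ let
\[
\Lambda_u=\min_{m=1,2,\dots}\big(m+\tau(m)\,\OPT_{k+u}\big).
\]

\begin{theorem}\label{thm:restart}
For every dataset, $\pr[\ALG_k\le C\cdot\OPT_k]\ge e^{-C\Lambda_0}$. For every integer $u$ with $0\le u\le c\Lambda_u$,
\[
\pr\big[\ALG_k<\tfrac19\OPT_{k-u-1}\big]\le\pr[Z\le u]\le Ce^{-c\Lambda_u}.
\]
\end{theorem}

Suppose that $\alpha\ge C$ and $\OPT_{k-1}>9\alpha\,\OPT_k$. Then the probability of an $\alpha$-approximation lies between $e^{-C\Lambda_0}$ and $Ce^{-c\Lambda_0}$. On such datasets, polynomially many restarts succeed if and only if $\Lambda_0=O(\log k)$. For $u\ge1$ the two exponents match when $\OPT_{k+u}=\Omega(\OPT_k)$. We do not claim that they match in general.

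As an example, let $\Delta=k^b$ for a fixed $0<b<1$. Suppose that $\OPT_{k-i}=\Theta(i+k/\Delta)$ for $0\le i<k$ and that $\OPT_{2k}=\Theta(k/\Delta)$. Then $\tau(m)=\Theta(\ln(ek/m))$ for integers $m<k$, and so $w=\Theta((k/\Delta)\ln\Delta)$. Our theorems give a typical ratio of $\Theta(b\log k)$, and a much smaller ratio has probability $\exp(-\Omega(k^{1-b}))$. Thus a lower bound of the form proved in~\cite{BJA} holds for \emph{every} dataset with such a curve, including datasets on the line.

\subsection{Our techniques}
We run the algorithm in continuous time, as in the exponential race of~\cite{MRS}. Each point is picked at a rate equal to its current cost. The analysis rests on three observations.
\begin{itemize}
\item {\bf Observation 1}: An uncovered cluster is hit at a rate no smaller than a fixed number, its \emph{floor}. Many small floors would allow us to delete many optimal centers cheaply. So the curve to the left of $k$ bounds the floors from below, and only $O(m+w)$ clusters survive until time $C\tau(m)$.
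\item {\bf Observation 2}: Merge the clusters into $k-i$ groups. Once the groups have been hit, about $i$ clusters are left with rates $O(\OPT_{k-i}/i)$. Collecting all but $m$ of them takes time $\Omega(\tau(m))$.
\item {\bf Observation 3}: Until $m$ centers have been wasted, further ones are wasted at a rate of about $\OPT_{k+m}$ or more. This is the delicate step, because that cost may lie in clusters that are not yet covered.
\end{itemize}
The number of missed clusters equals the number of wasted centers, and balancing the two gives~\eqref{eq:w}. Lemma~\ref{lem:hit} is from~\cite{AV}. Lemma~\ref{lem:convex} is the bipoint rounding of Jain and Vazirani~\cite{JV}. Repeating samples until a group has small cost is an idea from~\cite{ADK}.

\section{The Elbow Curve}

An optimal clustering assigns every point to a nearest optimal center, and $c_A$ denotes the center of cluster $A$. For $Y\subseteq X$ let $V(Y)=\min_{z\in\mathcal M}\Phi_{\{z\}}(Y)$. Over the clusters of an optimal $K$-clustering, the values $V(A)$ sum to $\OPT_K$. We use the inequalities $(2a+b)^2\le6a^2+3b^2$ and $(3a+2b)^2\le15a^2+10b^2$.

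\subsection{Optimal solutions of different sizes}

\begin{lemma}\label{lem:convex}
For $1\le i<j$ and $u\ge1$, we have $\OPT_j\le\frac{6u}{i+u}\OPT_{j-i}+3\,\OPT_{j+u}$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be optimal lists of $j-i$ and $j+u$ centers. For each center of $P$, mark a nearest center of $Q$. Mark further centers of $Q$ until $j-i$ are marked. Keep these, and keep $i$ of the other $i+u$ uniformly at random. A point $x$ loses its nearest center in $Q$ with probability at most $u/(i+u)$. In that case it has a marked center within distance $2d(x,P)+d(x,Q)$. Square and sum over $x$.
\end{proof}

\begin{lemma}\label{lem:project}
Let $1\le i<k$.
\begin{enumerate}
\item[(a)] If $S\subseteq X$ is nonempty and misses at least $i$ clusters, then $\OPT_{k-i}\le6\Phi_S(X)+3\,\OPT_k$.
\item[(b)] The clusters can be merged into at most $k-i$ groups $G$ with $\sum_GV(G)\le9\,\OPT_{k-i}$.
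\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $x\in A$, and suppose its nearest point $z$ of $S$ lies in cluster $A'$. Since $d(z,c_{A'})\le d(z,c_A)$, we have $d(x,c_{A'})\le2d(x,S)+d(x,c_A)$. So the optimal centers of the clusters that meet $S$ have the stated cost.

(b) Let $P$ be an optimal set of $k-i$ centers. Send each cluster $A$ to the center of $P$ nearest to $c_A$. A point $x\in A$ is within $2d(x,c_A)+d(x,P)$ of that center. The total cost is at most $6\,\OPT_k+3\,\OPT_{k-i}$.
\end{proof}

The \emph{floor} of a cluster $A$ is $\rho(A)=\Phi_{X\setminus A}(A)$. If $S\subseteq X$ misses $A$, then $\Phi_S(A)\ge\rho(A)$.

\begin{lemma}\label{lem:floor}
Let $\rho_1\le\dots\le\rho_K$ be the floors of an optimal $K$-clustering, where $2\le K\le n$. Let $1\le j\le K$ and $i=\lceil j/2\rceil$. If $\OPT_{K-i}\ge30\,\OPT_K$, then $\rho_j\ge\OPT_{K-i}/(20i)$.
\end{lemma}
\begin{proof}
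Join each center $c_A$ to a nearest other center $c'_A$, breaking ties by a fixed order on unordered pairs. The resulting graph is a forest, so it has a proper $2$-coloring. Among the $j$ clusters with the smallest floors, choose $i$ of the same color and delete their centers. For a chosen cluster $A$, the center $c'_A$ remains.

A point $z\notin A$ is at least as close to its own center as to $c_A$. Hence $d(c_A,c'_A)\le2d(z,c_A)$. For $x\in A$ this gives $d(x,c'_A)\le3d(x,c_A)+2d(x,X\setminus A)$. Therefore $\OPT_{K-i}\le15\,\OPT_K+10i\rho_j$, and the claim follows.
\end{proof}

From now on $\rho_j$ refers to the fixed $k$-clustering. Let $s$ be the least $i\ge1$ such that $i=k$ or $\OPT_{k-i}\ge30\,\OPT_k$. Lemma~\ref{lem:floor} gives
\begin{equation}\label{eq:floor}
\rho_j\ge\frac{\OPT_{k-i}}{20i}\qquad\text{whenever } i=\lceil j/2\rceil\ge s.
\end{equation}

\begin{lemma}\label{lem:slack}
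(a) $s\le361w$. (b) If $u\ge1$ and $\OPT_k\ge6\,\OPT_{k+u}$, then $s\le360u$, and $\rho_j\ge\OPT_k/(240u)$ for all $j>720u$.
\end{lemma}
\begin{proof}
(a) Let $m$ attain the minimum in~\eqref{eq:w} and put $i=s-1$. If $i\le360m$ we are done. Otherwise, since $\OPT_{k-i}<30\,\OPT_k$, Lemma~\ref{lem:convex} gives $\OPT_{k+m}\ge\OPT_k/6$. Then $w\ge\tau(m)\OPT_{k+m}\ge i/180$.

(b) Lemma~\ref{lem:convex} gives $\OPT_{k-i}\ge i\cdot\OPT_k/(12u)$ for $1\le i<k$. This bounds $s$, and~\eqref{eq:floor} then bounds the floors.
\end{proof}

\subsection{Instances with a given curve}

\begin{proposition}\label{prop:line}
Let $\delta_2\ge\dots\ge\delta_n>0$ and $f(j)=\sum_{i>j}\delta_i$. There are $n$ weighted points on the real line whose elbow curve lies between $f/9$ and $f$. Consequently, every elbow curve is within a factor of $81$ of the elbow curve of a dataset on the line.
\end{proposition}
\begin{proof}
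Put $\delta_1=\delta_2$, and give the point $3^i$ weight $\delta_i/9^i$ for $1\le i\le n$. Using the first $j$ points as centers costs at most $f(j)$. The intervals $(2\cdot3^{i-1},4\cdot3^{i-1})$ are disjoint, so any $j$ centers leave at least $n-j$ of them empty. If the $i$th is empty, its point costs at least $\delta_i/9$. This proves the first claim.

For the second, let $f$ be the lower convex envelope of the given curve on $\{1,\dots,n\}$. Lemma~\ref{lem:convex}, applied between consecutive vertices of $f$, gives $f(j)\le\OPT_j\le9f(j)$. Take $\delta_j=f(j-1)-f(j)$.
\end{proof}

\begin{proposition}\label{prop:tie}
For arbitrarily large $k$ there are two Euclidean datasets whose elbow curves agree within a factor of $8$, such that with probability $1-o(1)$ the ratio $\ALG_k/\OPT_k$ is $O(1)$ on the first and $\Omega(\log k)$ on the second.
\end{proposition}
\begin{proof}
Let $m=\lfloor\sqrt N\rfloor$ and $k=N+m+1$. Take the origin, with weight $N^3$, and $N+2m$ orthonormal vectors. Of these, $N$ are heavy, with weight $a\ln N$, and $2m$ are light, with weight $1$. The two datasets have $a=2$ and $a=1/4$. Disjoint open balls of radius $1/2$ show that $m/4\le\OPT_k\le m$.

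The origin is picked first with probability $1-o(1)$. After that, the other points are picked in the order of independent exponential clocks whose rates are their weights, until $m$ points remain. The following statements hold with probability $1-o(1)$, by Markov's inequality and Chernoff's bound. For $a=2$, at time $0.6$ no heavy point and more than $m$ light points remain. So $\ALG_k=m$. For $a=1/4$, at time $1$ more than $m$ heavy points and fewer than $3m/4$ light points remain. So $\ALG_k\ge(m/16)\ln N$.
\end{proof}

\section{Analysis of k-means++ for an arbitrary instance}

Pick the first center at time $0$. Afterwards, if $S_t$ is the set of centers at time $t$, each point $x$ is picked at rate $\mu(x)d(x,S_t)^2$. This is a Markov chain that picks the points in the same order, in distribution, as k-means++. We let it run until all points have been picked. Let $T$ be the time of the $k$th pick.

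\subsection{Definitions and inequalities}

Consider an optimal $K$-clustering, with $K=k$ unless we say otherwise. A cluster is \emph{covered} at time $t$ if it meets $S_t$. A pick in a cluster that is already covered is \emph{wasted}. We use the following notation.
\begin{itemize}
\item $a_A(t)=\Phi_{S_t}(A)$ is the cost of cluster $A$. It is nonincreasing in $t$.
\item $U(t)$ is the number of uncovered clusters, and $M(t)$ is the number of wasted picks so far.
\item $H(t)$ is the total cost of the covered clusters, which is also the rate of wasted picks.
\item $\bar H$ is the sum over all clusters $A$ of the cost of $A$ just after its first pick. So $H(t)\le\bar H$.
\end{itemize}
We have $|S_t|=K-U(t)+M(t)$. For $K=k$ this gives $Z=U(T)=M(T)$.

\begin{lemma}[\cite{AV}]\label{lem:hit}
Let $Y\subseteq X$. Given the current centers $S$, possibly none, and given that the next pick $x$ lies in $Y$, the expected value of $\Phi_{S\cup\{x\}}(Y)$ is at most $16V(Y)$.
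\end{lemma}
\begin{proof}
Write $\Phi_x=\Phi_{\{x\}}(Y)$ and $\Phi_S=\Phi_S(Y)$. The $\mu$-average of $\Phi_x$ over $x\in Y$ is at most $4V(Y)$, which settles the case $S=\emptyset$. Otherwise, averaging the triangle inequality over $Y$ gives $d(x,S)^2\le2(\Phi_S+\Phi_x)/\mu(Y)$. Hence
\[
\sum_{x\in Y}\frac{\mu(x)d(x,S)^2}{\Phi_S}\min(\Phi_S,\Phi_x)\le\frac4{\mu(Y)}\sum_{x\in Y}\mu(x)\Phi_x\le16V(Y).\qedhere
\]
\end{proof}

It follows that
\begin{equation}\label{eq:H}
\ex[\bar H]\le16\,\OPT_K,\qquad\ex[M(t)]\le16\,t\cdot\OPT_K.
\end{equation}

We can realize the chain with independent exponential variables $E_A$ of mean $1$, called \emph{clocks}. An uncovered cluster $A$ is hit when $\int_0^ta_A$ reaches $E_A$. By memorylessness, the clock of an uncovered cluster may be replaced by a fresh one at any stopping time. Since $a_A$ is nonincreasing,
\begin{equation}\label{eq:clock}
A\text{ uncovered at time }t\quad\Longrightarrow\quad t\rho(A)\le t\,a_A(t)\le E_A.
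\end{equation}
Let $\psi(x)=\ex[E_A\mathbf 1\{E_A\ge x\}]=(1+x)e^{-x}$. This function is decreasing on $x\ge0$, and $e^{-x}\le\psi(x)\le\min(1,2e^{-x/2})$. By~\eqref{eq:clock}, for $t>0$ and $y\ge0$,
\begin{align}
\pr[A\text{ uncovered at }t]&\le\psi(t\rho(A)),\label{eq:alive}\\
\ex\big[a_A(t)\,\mathbf 1\{A\text{ uncovered at }t,\ a_A(t)\ge y\}\big]&\le\psi\big(t\max(\rho(A),y)\big)/t.\label{eq:alivecost}
\end{align}
The bound~\eqref{eq:alive} is also valid at $t=0$. Finally, let $m\ge1$, and let $x_1,x_2,\ldots\ge0$ satisfy $x_i\ge4\ln(ei/m)$ for all $i\ge m$. Then
\begin{equation}\label{eq:sum}
\sum_i\psi(x_i)\le m+2\sum_{i\ge m}\Big(\frac m{ei}\Big)^2\le2m.
\end{equation}

\subsection{Analysis of the Markov chain}

The first lemma makes Observation 1 precise.

\begin{lemma}\label{lem:fast}
If $m\ge1$ and $t\ge80\tau(m)$, then $\sum_A\psi(t\rho(A))\le2s+4m$.
\end{lemma}
\begin{proof}
If $i=\lceil j/2\rceil\ge\max(s,m)$, then~\eqref{eq:floor} gives $t\rho_j\ge4\ln(ei/m)$. At most $2s$ ranks $j$ have $i<s$. Each value of $i$ belongs to at most two ranks, so~\eqref{eq:sum} bounds the rest of the sum by $4m$.
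\end{proof}

The next lemma is Observation 2. Put $\eps=1/11520$.

\begin{lemma}\label{lem:slow}
If $m\ge1$ and $\tau(m)>0$, then $\pr[U(\eps\tau(m))\le m/12]\le2e^{-m/50}$.
\end{lemma}
\begin{proof}
Let $i\ge m$ attain the maximum in $\tau(m)$, and let $y=5760\,\OPT_{k-i}/i$. Merge the clusters into groups by Lemma~\ref{lem:project}(b). Call a group $G$ \emph{settled} once its cost is at most $y+32V(G)$. Call a cluster \emph{cheap} once its cost is at most $2y$. Before the first pick, no group is settled and no cluster is cheap. We first show that many clusters become cheap before they are hit.

A pick in an unsettled group $G$ \emph{fails} if $G$ is still unsettled afterwards. By Lemma~\ref{lem:hit} and Markov's inequality, its conditional failure probability is at most
\[
p_G=\frac{16V(G)}{y+32V(G)}\le\frac12,\qquad\text{and}\qquad\sum_Gp_G\le\frac{144\,\OPT_{k-i}}{y}=\frac i{40}.
\]
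Let $F$ count the failed picks. For $p\le1/2$ we have $\frac32p(1+2p)+1-p\le1+2p$. Therefore
$(3/2)^F\prod_{G\text{ unsettled}}(1+2p_G)$
is a supermartingale along the sequence of picks. At the end of the run this gives $\ex[(3/2)^F]\le e^{i/20}$, and so $\pr[F\ge i/4]\le e^{-i/20}$.

At most $k-i+F$ picks fall in unsettled groups. When a group $G$ becomes settled, suppose that $\nu\ge1$ of its clusters are not cheap. Then $2\nu y\le y+32V(G)$, so $\nu\le32V(G)/y$. These bounds sum to at most $i/20$ over all groups. Hence, if $F<i/4$, at most $k-i/2$ clusters are first hit while not cheap. So at least $i/2$ clusters become cheap while uncovered.

When an uncovered cluster becomes cheap, give it as a fresh clock the next unused member of an independent sequence of exponential variables. Break ties in a fixed order. If this clock exceeds $2y\eps\tau(m)=\ln(ei/m)$, the cluster is still uncovered at time $\eps\tau(m)$. Among the first $\lceil i/2\rceil$ members of the sequence, the number exceeding $\ln(ei/m)$ is binomial with mean at least $m/(2e)$. By Chernoff's bound it is at most $m/12$ with probability at most $e^{-m/(16e)}$. Adding the two failure probabilities proves the lemma.
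\end{proof}

We turn to Observation 3.

\begin{lemma}\label{lem:waste}
There is an absolute constant $C_0$ with the following property. Let $u\ge0$ be an integer and $\lambda=\OPT_{k+u}$. If $t\lambda\ge C_0(u+1)$, then
\[
\pr[M(t)\le u\text{ and }U(2t)\le u]\le3e^{-ct\lambda}.
\]
\end{lemma}
\begin{proof}
Let $g(r)$ be the sum of $\min(V(A),a_A(r))$ over the clusters $A$ uncovered at time $r$. This function is nonincreasing. Adding the optimal centers of the uncovered clusters to $S_r$ gives at most $k+M(r)$ centers, with cost at most $H(r)+g(r)$. Thus
\begin{equation}\label{eq:complete}
M(r)\le u\quad\Longrightarrow\quad H(r)+g(r)\ge\lambda.
\end{equation}
Call a cluster that is uncovered at time $t/2$ \emph{slow} if $a_A(t/2)\le20/t$, and \emph{fast} otherwise. At least one of the following three cases occurs. We bound the probability of each, jointly with the event in the lemma, by $e^{-ct\lambda}$.

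\emph{Case 1: $g(t/2)\le\lambda/2$.} If $M(t)\le u$, then~\eqref{eq:complete} gives $\int_0^tH\ge t\lambda/4$. The process $\exp\big(-M(r)+(1-1/e)\int_0^rH\big)$ is a martingale with mean $1$. So the probability is at most $\exp(u-t\lambda/8)$.

\emph{Case 2: the slow clusters contribute at least $\lambda/4$ to $g(t/2)$.} Then there are at least $t\lambda/80$ of them. Give them fresh clocks at time $t/2$. Those whose clocks exceed $30$ are still uncovered at time $2t$. If $C_0$ is large enough, Chernoff's bound shows that at most $u$ clocks do so with probability at most $e^{-ct\lambda}$.

\emph{Case 3: the fast clusters contribute at least $\lambda/4$ to $g(t/2)$.} Here we use the original clocks. Put
\[
b_A=\max\big(10,\,t\rho(A)/2\big),\qquad Y_A=\min\big(tV(A),\,2E_A\big)\,\mathbf 1\{E_A\ge b_A\}.
\]
The variables $Y_A$ are independent. By~\eqref{eq:clock}, this case implies $\sum_AY_A\ge t\lambda/4$. We have $\ex[e^{Y_A/4}]\le\ex[e^{E_A/2}]=2$. From $e^z-1\le ze^z$ we also get
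\[
\ex[e^{Y_A/4}]-1\le\frac{tV(A)}4\,\ex\big[e^{E_A/2}\mathbf 1\{E_A\ge b_A\}\big]=\frac{tV(A)}2e^{-b_A/2}.
\]
Therefore
\[
\ln\ex\Big[\exp\Big(\frac14\sum_AY_A\Big)\Big]\le\Sigma:=\sum_A\min\Big(1,\frac{tV(A)}2e^{-b_A/2}\Big).
\]
If $\OPT_k\le6\lambda$, then $\Sigma\le3e^{-5}t\lambda\le t\lambda/32$. Otherwise $u\ge1$, and Lemma~\ref{lem:slack}(b) gives
\[
\Sigma\le720u+\frac{t\cdot\OPT_k}2\exp\Big(-\frac{t\cdot\OPT_k}{960u}\Big)\le900u\le\frac{t\lambda}{32},
\]
provided $C_0$ is large enough. In either situation, Markov's inequality bounds the probability of this case by $e^{-t\lambda/32}$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $u$ is an integer with $0\le u\le c\Lambda_u$, then $\pr[Z\le u]\le Ce^{-c\Lambda_u}$.
\end{lemma}
\begin{proof}
By the choice of $C$, we may assume that $\Lambda_u$ exceeds any given absolute constant. Let $m=\lfloor\Lambda_u/2\rfloor$ and $\lambda=\OPT_{k+u}$. The definition of $\Lambda_u$ gives $\tau(m)\lambda\ge m$. Put $t_0=\eps m/\lambda\le\eps\tau(m)$. For small enough $c$ we have $u\le m/12$ and $t_0\lambda\ge C_0(u+1)$.

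Suppose $Z\le u$. If $T<t_0$, then $U(\eps\tau(m))\le m/12$. Otherwise $2^jt_0\le T<2^{j+1}t_0$ for some $j\ge0$. Since $U(T)=M(T)=Z$, we then have $M(2^jt_0)\le u$ and $U(2^{j+1}t_0)\le u$. By Lemmas~\ref{lem:slow} and~\ref{lem:waste},
\[
\pr[Z\le u]\le2e^{-m/50}+3\sum_{j\ge0}e^{-c2^j\eps m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of main theorem]
\emph{Upper bounds.} Let $m$ attain the minimum in~\eqref{eq:w}, and put $t=80\tau(m)+w/\OPT_k$. Apply~\eqref{eq:H} to an optimal clustering with $\min(k+m,n)$ clusters. This gives
\[
\ex\big[(|S_t|-k)_+\big]\le m+16\,t\cdot\OPT_{k+m}=O(w).
\]
By Lemmas~\ref{lem:fast} and~\ref{lem:slack}(a), together with~\eqref{eq:H}, \eqref{eq:alive} and~\eqref{eq:alivecost},
\[
\ex[U(t)]=O(w),\qquad\ex[\Phi_{S_t}(X)]\le16\,\OPT_k+O(w/t)=O(\OPT_k).
\]
Each pick after the $k$th covers at most one cluster, so $Z\le U(t)+(|S_t|-k)_+$. Hence $\ex[Z]=O(w)$. By Markov's inequality, with probability at least $0.9$ the set $S_t$ has at most $k+Cw$ centers and cost at most $C\cdot\OPT_k$.

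\emph{Lower bounds.} For every $u\ge0$ we have $w\le u+\Lambda_u$. Indeed, if $m$ attains $\Lambda_u$, substitute $\max(m,u)$ into~\eqref{eq:w}. Take $u=\lfloor c_1w\rfloor$ for a small absolute constant $c_1\le1/2$. Then $\Lambda_u\ge w/2$, and Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:c1}
\pr[Z\le c_1w]\le Ce^{-cw}.
\end{equation}
This implies $1+\ex[Z]=\Omega(w)$ and completes part (a). If $Z>c_1w$, then after $\lfloor c_1w/2\rfloor$ further picks at least $\lceil c_1w/2\rceil$ clusters are still uncovered. Lemma~\ref{lem:project}(a) completes part (b).
\end{proof}

\section{Restarts and the approximation ratio}

\subsection{The probability of a good run}

\begin{proof}[Proof of Theorem~\ref{thm:restart}]
If $Z\ge u+1$, then Lemma~\ref{lem:project}(a) and $\OPT_k\le\ALG_k$ give $\OPT_{k-u-1}\le9\,\ALG_k$. So the second assertion follows from Lemma~\ref{lem:tail}.

For the first, let $m$ attain $\Lambda_0$ and put $t=80\tau(m)+\Lambda_0/\OPT_k$. Then $t\cdot\OPT_k\le81\Lambda_0$. Consider the modified chain in which the points of covered clusters have rate zero, and write $\widetilde\ex$ for its expectation. The two chains differ only in the rate $H$ of wasted picks. Comparing the densities of their trajectories gives, for every event $\mathcal E$ determined by time $t$,
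\[
\pr[M(t)=0\text{ and }\mathcal E]=\widetilde\ex\Big[\exp\Big(-\int_0^tH\Big)\mathbf 1_{\mathcal E}\Big].
\]
The bound on $\bar H$ in~\eqref{eq:H} and the bound~\eqref{eq:alivecost} hold for the modified chain, with the same proofs. Let $W$ be $\bar H$ plus the cost of the uncovered clusters at time $t$. Since $m,w\le\Lambda_0$, Lemmas~\ref{lem:fast} and~\ref{lem:slack}(a) give $\widetilde\ex[W]\le C'\cdot\OPT_k$ for an absolute constant $C'$.

With probability at least $1/2$ in the modified chain, $W\le2C'\cdot\OPT_k$. In that case $\Phi_{S_t}(X)\le2C'\cdot\OPT_k$ and $\int_0^tH\le162C'\Lambda_0$. In the original chain, $M(t)=0$ implies $|S_t|\le k$, and hence $\ALG_k\le\Phi_{S_t}(X)$. Therefore $\pr[\ALG_k\le2C'\cdot\OPT_k]\ge\frac12e^{-162C'\Lambda_0}$. As $\Lambda_0\ge1$, the theorem follows.
\end{proof}

\subsection{The cost with exactly $k$ centers}

We choose the constants in order. With $c_1$ from~\eqref{eq:c1}, set $\kappa=c_1/(2\cdot10^5)$. The next lemma provides $\gamma$, and afterwards we take $\theta$ sufficiently small. We assume that $w$ is large enough that $m_0=\lceil\kappa w\rceil\le2\kappa w$ and that the probability in~\eqref{eq:c1} is at most $0.005$. Write
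\[
t^*=\tau(m_0),\qquad\ell(i)=\ln(ei/m_0).
\]
Substituting $m_0$ into~\eqref{eq:w} shows that $t^*\ge w/(2\,\OPT_k)$. For $m_0\le i<k$, the definitions give
\begin{equation}\label{eq:crit}
\frac{\OPT_{k-i}}i\ge\frac{\ell(i)}{t^*},\qquad\text{and}\qquad
\frac{\OPT_{k-i}}i>\frac{\ell(i)}{\theta t^*}\iff i\text{ is not critical}.
\end{equation}

\begin{lemma}\label{lem:time}
There is an absolute constant $\gamma>0$, independent of $\theta$, such that with probability at least $0.98$ both $Z>c_1w$ and $T\ge\gamma t^*$.
\end{lemma}
\begin{proof}
Put $t'=c_1w/(3200\,\OPT_k)$. If $Z>c_1w$ and $T<t'$, then $M(t')>c_1w$. By~\eqref{eq:H}, this has probability at most $0.005$.

Next let $m=\lceil bw\rceil$, where the absolute constant $b\ge1$ is so large that $\pr[Z>m/12]\le0.005$ and $2e^{-m/50}\le0.005$. If $T<\eps\tau(m)$, then $U(\eps\tau(m))\le Z$. By Lemma~\ref{lem:slow}, $\pr[T<\eps\tau(m)]\le0.01$.

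So with probability at least $0.98$ we have $Z>c_1w$ and $T\ge\max(t',\eps\tau(m))$. Now $m/m_0=O(1)$. In the maximum defining $t^*$, the terms with $i<m$ are therefore $O(w/\OPT_k)$, and those with $i\ge m$ are $O(\tau(m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $t=\gamma t^*$ and assume $\theta\le\gamma/160$. Let $i^-$ and $i^+$ be the smallest and largest critical indices. By~\eqref{eq:crit}, for critical $i$ the quantity $B(i)$ is within a factor $1/\theta$ of $\OPT_k+w\,\ell(i)/t^*$. It suffices to bound $\ALG_k$ by the latter expression, from above at $i^+$ and from below at $i^-$. All expectations below are unconditional. At the end we intersect with the event of Lemma~\ref{lem:time}.

\emph{Upper bound.} Put $y=4\ell(i^+)/t$. If $T\ge t$, then
\[
\ALG_k\le\bar H+yZ+\sum_Aa_A(t)\,\mathbf 1\{A\text{ uncovered at }t,\ a_A(t)\ge y\}.
\]
Consider a rank $j$ with $i=\lceil j/2\rceil\ge\max(s,m_0)$. If $i\le i^+$, then $ty\ge4\ell(i)$. If $i>i^+$, then $t\rho_j\ge4\ell(i)$ by~\eqref{eq:floor} and~\eqref{eq:crit}. By~\eqref{eq:alivecost} and~\eqref{eq:sum}, the last sum has expectation at most $(2s+4m_0)/t=O(w/t)$. The whole right side thus has expectation $O(\OPT_k+w\,\ell(i^+)/t^*)$. Apply Markov's inequality with failure probability $0.06$.

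\emph{Lower bound.} Put $L=\ell(i^-)$. Since $\ALG_k\ge\OPT_k$, we only need $\ALG_k=\Omega(wL/t^*)$. If $i^-<w$, then $L=O(1)$, and this follows from $w/t^*\le2\,\OPT_k$. So assume $i^-\ge w$. In particular, $m_0$ is not critical.

Put $y=L/(50t^*)$, and call a cluster \emph{light} if its floor is at most $y$. An uncovered cluster that is not light costs more than $y$. It is therefore enough to find $\Omega(w)$ such clusters at time $T$. By~\eqref{eq:crit}, for $m_0\le i<k$,
\begin{equation}\label{eq:light}
\frac{\OPT_{k-i}}{40i}\le y\quad\Longrightarrow\quad i<i^-\quad\Longrightarrow\quad t\cdot\frac{\OPT_{k-i}}{40i}\ge4\ell(i).
\end{equation}

\emph{Case 1: $s\le360m_0$.} By~\eqref{eq:floor} and~\eqref{eq:light}, a light cluster of rank $j$ with $i=\lceil j/2\rceil\ge\max(s,m_0)$ has $t\rho_j\ge4\ell(i)$. By~\eqref{eq:alive} and~\eqref{eq:sum}, the expected number of light clusters uncovered at time $t$ is at most $2s+4m_0\le724m_0\le c_1w/100$. With probability at least $0.98$ their number is at most $c_1w/2$. If also $Z>c_1w$ and $T\ge t$, then at least $c_1w/2$ missed clusters are not light.

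\emph{Case 2: $s>360m_0$.} Here the floors of the $k$-clustering are too weak, so we pass to a finer clustering. Use Lemma~\ref{lem:slack}(b), then $m_0<s$, and then the fact that $m_0$ is not critical. This gives
\begin{equation}\label{eq:large}
\OPT_{k+m_0}>\frac{\OPT_k}6>\frac{\OPT_{k-m_0}}{180}>\frac{\kappa w}{180\,\theta t^*}.
\end{equation}
Let $m\le w$ attain the minimum in~\eqref{eq:w}, and put $K=\min(k+m,n)$. An index attaining $t^*$ is critical, and hence at least $w$. So $\tau(m)\ge\tau(w)\ge t^*/(1+\ln(1/\kappa))$. Consequently
\[
\OPT_K\le\frac w{\tau(m)}\le\big(1+\ln(1/\kappa)\big)\frac w{t^*}.
\]
For small enough $\theta$, this and~\eqref{eq:large} give $\OPT_k\ge30\,\OPT_K$.

Take an optimal $K$-clustering, with floors $\rho'_j$. Let $i=\lceil j/2\rceil\ge2w$ and $i'=i-(K-k)$. Then $m_0\le i/2\le i'<k$, and Lemma~\ref{lem:floor} gives $\rho'_j\ge\OPT_{k-i'}/(40i')$. If the cluster of rank $j$ is light, then $t\rho'_j\ge4\ell(i')$ by~\eqref{eq:light}. By~\eqref{eq:sum}, the sum of $\psi(t\rho'_j)$ over all light clusters is at most $4w+4m_0\le8w$.

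Let $W$ be $\bar H$ for this clustering, plus the cost at time $t$ of its uncovered light clusters. By~\eqref{eq:H} and~\eqref{eq:alivecost}, $\ex[W]\le16\,\OPT_K+8w/t$. So with probability at least $0.98$ we have $W+\OPT_K\le C'w/t^*$, where $C'$ does not depend on $\theta$.

Suppose that this holds, that $T\ge t$, and that at most $m_0$ of the clusters uncovered at time $T$ are not light. Adding their optimal centers to $S_T$ shows that $\OPT_{k+m_0}\le W+\OPT_K\le C'w/t^*$. For small enough $\theta$ this contradicts~\eqref{eq:large}. Hence more than $m_0\ge\kappa w$ uncovered clusters are not light, as required.

The total failure probability is at most $0.02+0.06+0.02=0.1$.
\end{proof}

\end{document}
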